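\documentclass[pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}

\begin{document}
\title{The Entropy Cost of Entanglement Production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vedral conjectured that the relative entropy of entanglement of an undriven open system cannot change faster than entropy is produced, $|\sigma_E|\le\sigma$. Benatti, Liguori and Paluzzano found violations and proposed that the bound holds whenever the asymptotic state is separable. We find the optimal relation between the two rates. For non-interacting subsystems of any finite dimension, coupled to Markovian baths with local detailed balance, we prove $\sigma_E(\sigma_E+\sigma)\le r\sigma$. Here $r$ is the largest rate at which the dynamics creates robustness of entanglement from a separable state. Vedral's conjecture follows for every non-entangling bath of this kind. In general, changing entanglement by $\Delta E$ in time $t$ produces entropy at least $(\Delta E)^2/(rt-\Delta E)$, and this cannot be improved. We also treat interacting subsystems. Finally, we show that the amended conjecture fails for two qubits, and that without detailed balance the original one fails even for a bath acting on one subsystem only.
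\end{abstract}

\maketitle

\section{Introduction}

An environment can destroy the entanglement between two systems, and a shared environment can also create it. Both processes take place out of equilibrium, where the natural measure of cost is the entropy production $\sigma$. Much is known about the entropy needed to move a state or erase a bit in finite time \cite{Funo,VuSaito}. We ask the corresponding question for entanglement: how much entropy must be produced in order to change it at a given speed?

The question goes back to Vedral \cite{Vedral}, who defined the entanglement production $\sigma_E$ as the time derivative of the relative entropy of entanglement. He observed that $\sigma_E=-\sigma$ when the closest separable state is the thermal one, examined a two-qubit model, and conjectured that
\begin{equation}\label{conj}
|\sigma_E|\le\sigma
\end{equation}
whenever entanglement changes through the environmental coupling alone. Benatti, Liguori and Paluzzano \cite{BLP} found numerical violations for two qubits in a common bath. These occurred only when the asymptotic state was entangled, and they amended the conjecture by requiring that state to be separable.

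Other results support (\ref{conj}) for local noise. The entanglement lost on mixing is at most the entropy gained \cite{Linden,Locking}, which covers random local unitaries. A local channel lowers the \emph{regularised} relative entropy of entanglement by no more than it lowers the mutual information \cite{BCY}, which gives a many-copy version for independent baths. These arguments do not apply to a bath that can entangle. The known speed limits for entanglement under general dynamics \cite{Vershynina,Campaioli,Pandey} involve the dimension or the closest separable state, and do not determine the least entropy cost.

Our aim is to find that cost. We prove one inequality, valid for entangling and non-entangling baths alike, which contains neither the dimension nor the closest separable state. It reduces to (\ref{conj}) when the bath cannot entangle. We then construct thermal baths which saturate it asymptotically, and give two counterexamples which mark the limits of (\ref{conj}).

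\section{Entropy production}

The system consists of two finite-dimensional parts $A$ and $B$. It obeys the master equation
\begin{equation}\label{master}
\dot\rho=\cL\rho=-i[H,\rho]+\cD\rho,\qquad
\cD=\sum_k\big(\gamma_k\cD_{L_k}+\kappa_k\cD_{L_k^\dagger}\big),
\end{equation}
where $\cD_L\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$ and $\gamma_k,\kappa_k>0$. Each jump is paired with its reverse, and a jump $L_k$ passes entropy $\ln(\gamma_k/\kappa_k)$ to the environment. This is the usual condition of local detailed balance \cite{Manzano}. Dephasing is the case $L_k=L_k^\dagger$, $\gamma_k=\kappa_k$. Jumps may act on both parts at once, and may belong to baths at different temperatures.

For a full-rank state the entropy production is
\begin{equation}\label{sigma}
\sigma=-\tr(\cD\rho\,\ln\rho)+\sum_kj_k\ln\frac{\gamma_k}{\kappa_k},\qquad
j_k=\gamma_k\tr L_k\rho L_k^\dagger-\kappa_k\tr L_k^\dagger\rho L_k .
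\end{equation}
The first term is the growth of the system's entropy, and the second is the entropy flow into the environment.

We call (\ref{master}) \emph{thermal} if $[H,L_k]=-\nu_kL_k$ and $\gamma_k=e^{\beta\nu_k}\kappa_k$. This is the form obtained by weak coupling to one heat bath \cite{Davies}. The entropy flow is then $-\beta\tr H\dot\rho$, so that
\begin{equation}\label{spohn}
\sigma=-\frac{d}{dt}S(\rho\|\rho_T),\qquad \rho_T=e^{-\beta H}/Z,
\end{equation}
with $S(X\|Y)=\tr X(\ln X-\ln Y)$. This is Spohn's expression \cite{Spohn}, the one used in \cite{Vedral,BLP}.

We state results about rates for full-rank states, which remain of full rank under (\ref{master}). The total $\Sigma=\int_0^t\sigma\,dt'$ is the change in the system's entropy plus a linear function of the initial state, so it extends continuously to all initial states.

\section{Entanglement production}

Let $\cS$ be the set of separable states. The relative entropy of entanglement is $E(\rho)=\min_{\omega\in\cS}S(\rho\|\omega)$, and $\sigma_E=dE/dt$. The function $E$ is convex \cite{VP} and continuous \cite{Donald}. It does not increase on average under local measurements \cite{VP}. Together with convexity, this gives
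\begin{equation}\label{flags}
E\Big(\bigoplus_xp_x\rho_x\Big)=\sum_xp_xE(\rho_x)
\end{equation}
when the $\rho_x$ occupy orthogonal subspaces of $A$.

Let $\rho$ have full rank, and let $s$ be a closest separable state, which must then have full rank too. The motion of $s$ does not enter $\sigma_E$. Indeed, the smooth function $S(\cdot\|s)$ lies above $E$ and touches it at $\rho$, so its gradient is the only subgradient of $E$ there. A convex function with a unique subgradient is differentiable, and therefore
\begin{equation}\label{grad}
\sigma_E=\tr\dot\rho\,(\ln\rho-\ln s).
\end{equation}
We write $\sigma_E=h+\sigma_D$ for the contributions of $-i[H,\rho]$ and $\cD\rho$. The reversible part $h$ vanishes if $[H,\rho]=0$. It also vanishes if the parts do not interact, $H=H_A+H_B$, since local unitaries preserve $E$.

We need the standard optimality condition for $s$ \cite{VP,FG}. The derivative of the logarithm at $s$ is the map
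\[
T_s(X)=\int_0^\infty(s+z)^{-1}X(s+z)^{-1}dz ,
\]
which preserves positivity and is self-adjoint with respect to the trace. Put $G=T_s(\rho)\ge0$. As $T_s(s)=1$, we have $\tr Gs=1$. The derivative of $S(\rho\|(1-u)s+u\omega)$ at $u=0$ is $1-\tr G\omega$. By convexity, a full-rank separable $s$ is closest to $\rho$ if and only if
\begin{equation}\label{opt}
\tr G\omega\le1\quad\text{for all }\omega\in\cS .
\end{equation}

Next we quantify the ability of the dynamics to entangle. For Hermitian $X$ let
\[
R(X)=\min\{c\ge0:\ X\le c\,\omega\text{ for some }\omega\in\cS\}.
\]
On states, $R-1$ is the generalised robustness of entanglement \cite{VT,Steiner}. The function $R$ is subadditive and positively homogeneous. It lies between $\tr X$ and $\|X\|$ times the dimension, so it is Lipschitz. We define the \emph{entangling rate}
\begin{equation}\label{r}
r=\sup_{\omega\in\cS}\ \lim_{u\downarrow0}\frac{R(\omega+u\cL\omega)-1}{u}\ \ge0 .
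\end{equation}
This is an infinitesimal form of the parameter in the approximately non-entangling maps of Brand\~ao and Plenio \cite{BP}. Convexity of $R$ shows that the limit exists, that pure product states $\omega$ suffice, and that $r$ is subadditive in $\cL$. Terms of order $u^2$ inside $R$ do not matter. Hence $r=0$ whenever $e^{u\cL}$ takes separable states to separable states.

The rate $r$ is easy to bound. Let $\|\psi\|_*$ be the norm given by the sum of the Schmidt coefficients of a vector. The formula for the robustness of pure states \cite{VT} gives
\begin{equation}\label{pure}
R(\kb\psi\psi)\le\|\psi\|_*^2 .
\end{equation}
Let $\|X\|_\otimes$ be the infimum of $\sum_j\|A_j\|\|B_j\|$ over decompositions $X=\sum_jA_j\otimes B_j$. For a product state $\omega=\kb{ab}{ab}$, the operator $\omega+u\cD_L\omega$ is, up to $O(u^2)$, the sum of the unnormalised pure states $(1-\frac u2L^\dagger L)\ket{ab}$ and $\sqrt u\,L\ket{ab}$. By (\ref{pure}), $\cD_L$ has entangling rate at most $2\|L\|_\otimes^2$. Treating the interaction Hamiltonian in the same way, we obtain
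\begin{equation}\label{rbar}
r\le\bar r=2\|H_{\rm int}\|_\otimes+2{\sum_k}'(\gamma_k+\kappa_k)\|L_k\|_\otimes^2 ,
\end{equation}
where the sum includes only the jumps that act on both parts. For a spin lattice with bounded couplings of finite range, $\bar r$ is at most proportional to the area of the cut.

We can now state the main result. \emph{For every master equation (\ref{master}) and every full-rank state,}
\begin{equation}\label{main}
(\sigma_E-h)^2\le\sigma\,(r-\sigma_E).
\end{equation}
\emph{In particular, if the two parts do not interact,}
\begin{equation}\label{law}
\sigma_E\,(\sigma_E+\sigma)\le r\,\sigma .
\end{equation}
The proof is in the next section. We first draw some consequences, taking $H=H_A+H_B$.

If the evolution cannot entangle, then $r=0$ and (\ref{law}) says precisely that $-\sigma\le\sigma_E\le0$. The monotonicity of entanglement and the conjecture (\ref{conj}) thus come from the two roots of one quadratic. This covers independent baths, and also common baths that create correlations without entanglement. For $r>0$ the roots move apart, and we find $-\sigma-\sqrt{r\sigma}\le\sigma_E\le\sqrt{r\sigma}$.

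For a process of duration $t$, we integrate $|\sigma_E|\le\sqrt{\sigma(r-\sigma_E)}$ and use the Cauchy--Schwarz inequality. This gives $(\Delta E)^2\le\Sigma\,(rt-\Delta E)$. So any $\Delta E\ne0$ satisfies $\Delta E<rt$ and
\begin{equation}\label{cost}
\Sigma\ \ge\ \frac{(\Delta E)^2}{rt-\Delta E}.
\end{equation}
By continuity this holds for initial states of any rank. For a time-dependent generator, $rt$ is replaced by $\int r\,dt'$. The ceiling $\Delta E\le rt$ is the continuous-time form of a bound in \cite{BP}. Inequality (\ref{cost}) shows that a dissipative process needs diverging entropy to approach it. Creation and destruction are not symmetric: the lower bound for destroying entanglement never exceeds $|\Delta E|$, however short the time.

The result survives regularisation. For $n$ independently evolving copies the entropy production is $n\Sigma$, and the entangling rate is at most $n\bar r$. Hence (\ref{cost}) holds for $E^\infty=\lim_nE(\rho^{\otimes n})/n$, with $\bar r$ in place of $r$. As $E^\infty$ bounds the distillable entanglement \cite{VP}, at most $\sqrt{\bar rt\Sigma}$ nats of the latter can be made from a separable state.

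There is also a cost for maintaining entanglement. Suppose $\cL$ holds a full-rank state steady against additional noise $\lambda(\mathcal B-{\rm id})$, where the channel $\mathcal B$ has separable outputs. By convexity, the noise contributes at most $-\lambda E$ to (\ref{grad}). The generator $\cL$ must therefore contribute at least $\lambda E$, and its own $\sigma$ and $r$ satisfy $(\lambda E)^2\le\sigma(r-\lambda E)$.

\section{Proof in the higher Hilbert space}

We write the dissipator as the second-order effect of a unitary rotation on a larger space, as in collision models of thermalisation \cite{Scarani}. Entropy production is known to be a Fisher information for generators with detailed balance \cite{CM}, and it appears here as one second derivative of the relative entropy. The further step is to move $\rho$ and $s$ independently. The resulting $2\times2$ Hessian contains all the quantities we wish to compare.

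Introduce an auxiliary system $F$ with orthonormal basis $\ket{k,0},\ket{k,1}$, and set
\begin{align*}
\pi&=\sum_k\big(\gamma_k\kb{k,0}{k,0}+\kappa_k\kb{k,1}{k,1}\big),\\
V&=\sum_k\big(L_k\otimes\kb{k,1}{k,0}+L_k^\dagger\otimes\kb{k,0}{k,1}\big).
\end{align*}
The normalisation of $\pi$ is irrelevant. Write $\hat X=X\otimes\pi$ and $\delta Y=i[V,Y]$, and note that $\tr(\delta Y\,Y')=-\tr(Y\,\delta Y')$. Expanding $\delta^2\hat X=2V\hat XV-\{V^2,\hat X\}$ gives
\begin{equation}\label{marg}
\tr_F\delta^2\hat X=2\cD X,\qquad
\tr_{AB}\delta^2\hat\rho=2\sum_kj_k\big(\kb{k,1}{k,1}-\kb{k,0}{k,0}\big).
\end{equation}
Since $\ln\hat\rho=\ln\rho\otimes1+1\otimes\ln\pi$ and $\ln\hat\rho-\ln\hat s=(\ln\rho-\ln s)\otimes1$, comparison with (\ref{sigma}) and (\ref{grad}) yields
\begin{equation}\label{two}
-\tr(\delta^2\hat\rho\,\ln\hat\rho)=2\sigma,\qquad
-\tr(\delta^2\hat\rho\,\ln\hat s)=2(\sigma+\sigma_D).
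\end{equation}

For $Y>0$ we have $e^{iuV}(\ln Y)e^{-iuV}=\ln(e^{iuV}Ye^{-iuV})$. Differentiating once and twice at $u=0$, we obtain
\begin{equation}\label{chain}
\delta\ln Y=T_Y(\delta Y),\qquad
\delta^2\ln Y=T_Y(\delta^2Y)+\frac{d^2}{db^2}\ln(Y+b\,\delta Y)\Big|_{b=0}.
\end{equation}

Now consider, for small real $a$ and $b$, the function
\[
f(a,b)=S(\hat\rho+a\,\delta\hat\rho\ \|\ \hat s+b\,\delta\hat s).
\]
It is convex, because relative entropy is jointly convex on positive operators \cite{Lindblad}. By (\ref{two}) and (\ref{chain}), its second derivatives at the origin are
\begin{align*}
f_{aa}&=\tr\delta\hat\rho\,T_{\hat\rho}(\delta\hat\rho)=-\tr(\delta^2\hat\rho\,\ln\hat\rho)=2\sigma,\\
f_{ab}&=-\tr\delta\hat\rho\,T_{\hat s}(\delta\hat s)=\tr(\delta^2\hat\rho\,\ln\hat s)=-2(\sigma+\sigma_D),\\
f_{bb}&=-\tr\hat\rho\,\big[\delta^2\ln\hat s-T_{\hat s}(\delta^2\hat s)\big]
=2(\sigma+\sigma_D)+\tr T_{\hat s}(\hat\rho)\,\delta^2\hat s .
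\end{align*}
Differentiating $\ln[(s+u\rho)\otimes\pi]$ at $u=0$ shows that $T_{\hat s}(\hat\rho)=G\otimes1$. By (\ref{marg}), the last term of $f_{bb}$ is then $2J_D$, where $J_D=\tr G\,\cD s$. Convexity of $f$ means that
\[
\begin{pmatrix}\sigma&-(\sigma+\sigma_D)\\-(\sigma+\sigma_D)&\sigma+\sigma_D+J_D\end{pmatrix}\ge0 .
\]
Testing on $(1,0)$ and $(1,1)$ gives $\sigma\ge0$ and $J_D\ge\sigma_D$. The determinant gives
\begin{equation}\label{det}
\sigma_D^2\le\sigma\,(J_D-\sigma_D).
\end{equation}
When $\rho$ and $s$ are diagonal and the jumps connect basis states, (\ref{det}) reduces to the inequality behind the parabolic bound on classical current fluctuations \cite{Pietzonka,Gingrich}. Related classical estimates appear in \cite{Hilder}. Here no two operators need commute.

It remains to add the Hamiltonian. By cyclicity of the trace and the first identity of (\ref{chain}), with $H$ in place of $V$,
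\[
h=i\tr([H,\rho]\ln s)=-i\tr(\rho\,[H,\ln s])=-i\tr(G\,[H,s]).
\]
Thus $J=\tr G\,\cL s$ equals $h+J_D$, and (\ref{det}) becomes
\[
(\sigma_E-h)^2\le\sigma\,(J-\sigma_E),\qquad \sigma_E\le J .
\]
Finally, $G\ge0$ and (\ref{opt}) imply $\tr GX\le R(X)$ for every Hermitian $X$. Taking $X=s+u\cL s$ gives $1+uJ\le R(s+u\cL s)$, so $J\le r$. This proves (\ref{main}).

\section{Examples: common and one-sided baths}

The first two examples are thermal with $H=H_A+H_B$, so $\rho_T$ is a product state. To such a generator we may add a weak reset $\eta(\rho_T\tr\rho-\rho)$. The reset is itself thermal, with jumps $\kb ij$ between energy eigenstates at rates $\eta\langle i|\rho_T|i\rangle$. It cannot entangle, so it does not increase $r$, and it makes every state converge to $\rho_T$. At fixed $t$, both $\Delta E$ and $\Sigma$ are continuous in $\eta$ and in the initial state. We may therefore calculate with $\eta=0$ and singular states. The conclusions carry over, with arbitrarily small error, to full-rank states relaxing to a unique product equilibrium.

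\emph{Two qubits in a common bath.} Give each qubit the Hamiltonian $\nu\kb11$. Take one pair of jumps, with $L=\kb{00}\Psi$, $\ket\Psi=(\ket{01}+\ket{10})/\sqrt2$ and $\gamma=e^{\beta\nu}\kappa$. The states
\[
\rho=p\,\kb\Psi\Psi+(1-p)\kb{00}{00}
\]
keep their form, and $p$ relaxes at rate $\gamma+\kappa$ to $p_*=\kappa/(\gamma+\kappa)$. Their entanglement is $E=(p-2)\ln(1-p/2)+(1-p)\ln(1-p)$ \cite{VP}. Up to a constant, $S(\rho\|\rho_T)$ is the binary relative entropy between $p$ and $p_*$. Starting from $p=p_*+\epsilon$, we find
\[
\Delta E=-\epsilon\,\big(1-e^{-(\gamma+\kappa)t}\big)\ln\frac{1-p_*/2}{1-p_*}+O(\epsilon^2),\qquad \Sigma=O(\epsilon^2).
\]
The ratio $|\Delta E|/\Sigma$ is arbitrarily large for small $\epsilon$, and it stays large when a sufficiently weak reset is added. The ratio $|\sigma_E|/\sigma$ must then be large at some instant. \emph{The amended conjecture of \cite{BLP} is therefore false at every nonzero temperature, even if $\sigma$ is multiplied by an arbitrary constant.}

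\emph{An optimal bath.} We now show that (\ref{cost}) cannot be improved. \emph{Given $t>0$, $r>0$ and $\Delta E<rt$, there is a sequence of thermal master equations with $H=H_A+H_B$, and of initial states, such that the entangling rates are asymptotically at most $r$, the change of entanglement tends to $\Delta E$, and $\Sigma$ tends to $(\Delta E)^2/(rt-\Delta E)$.}

The system will perform a biased random walk on a ladder of maximally entangled states. Each party holds $\bigoplus_{x=0}^N\mathbb C^{d_x}$, with $d_x=n^{N-x}(n+1)^x$. Thus $\ln d_x$ grows by $\theta=\ln(1+1/n)$ on each rung. Put $v=\Delta E/t$ and
\[
w_\pm=\frac{r-v}{\theta^2}\pm\frac v{2\theta},
\]
with $n\ge2$ large enough that both are positive. The hopping rates are $w_{x,x\pm1}=w_\pm$ for $0<x<N$ and $w_{0,1}=w_{N,N-1}=1$. All other $w_{xy}$ vanish. We will let $N\to\infty$ first, and then $n\to\infty$.

Let $P_{xy}$ project onto $\mathbb C^{d_x}\otimes\mathbb C^{d_y}$. Let $\Phi_x$ be a maximally entangled state in the range of $P_{xx}$, and put $Q_x=P_{xx}-\Phi_x$. Define $g_x=\sum_yw_{xy}(d_y+1)/(d_x-1)$ and choose $C>\max_xg_x$. The dissipator is $\cD\rho=\mathcal J\rho-\frac12\{K,\rho\}$, where
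\begin{align}
\mathcal J\rho&=\sum_{x,y}w_{xy}\Big[\tr(\Phi_x\rho)\,\Phi_y+\frac{\tr(Q_x\rho)\,Q_y}{(d_x-1)(d_y-1)}\Big]
+\sum_{x,y}(C-g_x\delta_{xy})P_{xy}\rho P_{xy},\label{ladder}\\
K&=\mathcal J^\dagger(1)=C-\sum_x\xi_x\Phi_x,\qquad
\xi_x=\sum_yw_{xy}\Big(\frac{d_y+1}{d_x-1}-1\Big).\nonumber
\end{align}
Its jumps are $\kb{\Phi_y}{\Phi_x}$, the matrix units between orthonormal bases of the ranges of $Q_x$ and $Q_y$, and the projectors $P_{xy}$. Every jump from rung $x$ to rung $y$ has its reverse, with rates in the ratio $w_{xy}/w_{yx}$. Set $H_B=0$, and let $H_A$ take the value $\varepsilon_x$ on $\mathbb C^{d_x}$, where $\beta(\varepsilon_x-\varepsilon_y)=\ln(w_{xy}/w_{yx})$ for neighbouring rungs. The master equation is then thermal.

The terms with $Q_x$ and $P_{xy}$ keep the entangling rate bounded although the hopping rates diverge. To see this, take a product state $\omega=\kb{ab}{ab}$, and let $a_x,b_x$ be the components of $a,b$ on rung $x$. Then
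\begin{equation}\label{overlap}
|\langle\Phi_x|ab\rangle|\le\|a_x\|\|b_x\|/\sqrt{d_x},
\end{equation}
and hence $\tr Q_x\omega\ge(d_x-1)\tr\Phi_x\omega$. An isotropic operator $c\,\Phi_y+c'Q_y$ with $c,c'\ge0$ is separable when $c\le(d_y+1)c'$ \cite{HH}. Each square bracket in (\ref{ladder}), evaluated on $\omega$, is therefore separable, and so is $\mathcal J\omega$. With $\xi=\max_x|\xi_x|$, this gives
\[
R(\mathcal J\omega)=\tr K\omega\le C+\xi/d_0 .
\]
For the evolution without a jump, (\ref{overlap}) and $\|\Phi_x\|_*=\sqrt{d_x}$ give, for small $u$,
\[
\big\|(1-\tfrac u2K)\ket{ab}\big\|_*\le1-\tfrac u2C+\tfrac u2\,\xi\sum_x\|a_x\|\|b_x\|\le1-\tfrac u2(C-\xi).
\]
When we add the two contributions using (\ref{pure}), the constant $C$ cancels. The entangling rate is at most $\xi(1+1/d_0)$.

As $N\to\infty$ we have $d_0\to\infty$. Uniformly over the interior rungs,
\[
\xi_x\to w_+(e^\theta-1)+w_-(e^{-\theta}-1)=2(r-v)\frac{\cosh\theta-1}{\theta^2}+v\,\frac{\sinh\theta}\theta ,
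\]
while at the two ends $\xi_x\to e^{\pm\theta}-1$. As $n\to\infty$ these limits tend to $r$ and to $0$ respectively. The entangling rate is thus asymptotically at most $r$.

Now start from $\rho=\sum_xp_x\Phi_x$ with $p_x=1/(N+1)$. The state keeps this form, and $p$ follows the classical master equation with rates $w_{xy}$. By (\ref{flags}), $E=\sum_xp_x\ln d_x$. Initially $\dot p_x$ vanishes except on the two outermost rungs at each end, so $\|\dot p\|_1=O(1/N)$ at fixed $n$. Markov evolution does not increase this norm. Up to time $t$, therefore, $p$ stays within $\ell^1$ distance $O(1/N)$ of the uniform distribution. By Fannes' inequality its entropy changes by $O(N^{-1}\ln N)$.

Both $\sigma_E$ and the entropy flow are averages over $p$ of functions bounded independently of $N$. Away from the ends, these functions equal $(w_+-w_-)\theta=v$ and $(w_+-w_-)\ln(w_+/w_-)$. As $N\to\infty$, the change of entanglement tends to $vt=\Delta E$, and
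\[
\Sigma\ \to\ \frac{vt}\theta\,\ln\frac{2(r-v)+v\theta}{2(r-v)-v\theta}
\ \xrightarrow[n\to\infty]{}\ \frac{v^2t}{r-v}=\frac{(\Delta E)^2}{rt-\Delta E}.
\]
This proves optimality. At $r=0$, equality in (\ref{cost}) already holds for the dephasing of a Bell state, where $E=\ln2+\tr\rho\ln\rho$ \cite{VP,Vedral}.

\emph{A one-sided bath without detailed balance.} Expression (\ref{spohn}) makes sense for any Lindblad equation, with $\rho_T$ replaced by the asymptotic state, and the conjecture is posed in this generality in \cite{BLP}. One might expect it to hold at least for local noise. However, \emph{there is a Lindblad equation acting on $A$ alone, and a full-rank state relaxing to a full-rank product state, for which $|\sigma_E|>\sigma$.} The reason is that a state and its closest separable state can have different marginals, a question studied by Ishizaka \cite{Ishizaka}.

We first build such a pair by inverting (\ref{opt}), as in \cite{FG}. For two qubits let $X=\kb{01}{10}+\kb{10}{01}$, and put
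\[
s=\tfrac15\big(1+X+\kb{01}{01}\big),\qquad W=\kb{00}{00}+\kb{11}{11}-X .
\]
The state $s$ has full rank. It is separable because $1+X=\frac12(1+\sigma_x\otimes\sigma_x)+\frac12(1+\sigma_y\otimes\sigma_y)$. We have $\tr Ws=0$, and $\langle ab|W|ab\rangle\ge(|a_0b_0|-|a_1b_1|)^2\ge0$. For small $\mu>0$,
\[
\varrho=s-\mu\int_0^1s^uWs^{1-u}du
\]
is a full-rank state. The integral is $T_s^{-1}(W)$, so $T_s(\varrho)=1-\mu W$, and by (\ref{opt}) the state $s$ is closest to $\varrho$. On the span of $\ket{01},\ket{10}$, the operator $s$ has eigenvalues $\lambda_\pm=(3\pm\sqrt5)/10$ and Bloch axis $(2,0,1)/\sqrt5$. In its eigenbasis we find
\[
\tr\big[(\sigma_z\otimes1)(\varrho-s)\big]=\frac{4\mu}5\Big(\frac{\lambda_++\lambda_-}2-\frac{\lambda_+-\lambda_-}{\ln\lambda_+-\ln\lambda_-}\Big)>0,
\]
since the arithmetic mean exceeds the logarithmic mean. Hence $\varrho_A\ne s_A$.

Next give $A$ a classical flag, and compare the states before and after it is discarded:
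\[
\omega_-=(1-\epsilon)\varrho\otimes\kb00+\epsilon\,s\otimes\kb11,\qquad \omega_+=(1-\epsilon)\varrho+\epsilon\,s .
\]
By (\ref{flags}) and (\ref{grad}), the entanglement lost is
\[
\ell_E=E(\omega_-)-E(\omega_+)=\epsilon\,S(s\|\varrho)+o(\epsilon).
\]
The mutual information lost is the Holevo quantity of the ensemble on $AB$ minus that on $A$. To first order this is
\[
\ell_I=\epsilon\,\big[S(s\|\varrho)-S(s_A\|\varrho_A)\big]+o(\epsilon).
\]
We fix $\epsilon$ so small that $\ell_E>\ell_I$. This shows in passing that the regularisation in the inequality of \cite{BCY} cannot be removed.

Finally give $A$ a cyclic clock $x=-N,\dots,N$. At $x\le0$ it carries a qubit and a flag, and at $x>0$ only a qubit. Let $\Lambda$ be the channel on $A$ which measures the clock and advances it by one. On the step $0\to1$ it discards the flag. On the step $N\to-N$ it discards the qubit and prepares the $A$ marginal of $\omega_-$. Take $\cL=\Lambda-{\rm id}$ and
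\[
\rho=\bigoplus_xp_x\omega_x,\qquad p_x=p_0e^{-\alpha|x|},
\]
with $\omega_x=\omega_-$ for $x\le0$ and $\omega_x=\omega_+$ for $x>0$. All the $\omega_x$ have the same marginal $\omega_B$. The clock equilibrates and the reset eventually occurs, so $\rho$ converges to the full-rank product state $(2N+1)^{-1}\big(\bigoplus_x\omega_{x,A}\big)\otimes\omega_B$.

We evaluate (\ref{grad}) and (\ref{spohn}) block by block, choosing the closest separable state in each block as (\ref{flags}) allows. The result is
\[
\sigma_E=-p_0\ell_E+O(p_N),\qquad
\sigma=p_0\ell_I+\sum_xp_x\ln\frac{p_x}{p_{x+1}}+O(p_N).
\]
The error terms come from the reset step, and their constants do not depend on $N$. The cyclic sum equals $\alpha(p_0-p_N)$. Choosing $0<\alpha<\ell_E-\ell_I$ and then $N$ large gives $|\sigma_E|>\sigma$. Here $r=0$, so detailed balance cannot be dropped from (\ref{law}) in favour of mere relaxation to a stationary state.

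\section{Concluding discussion}

Entropy production does constrain entanglement production, as Vedral anticipated. For non-interacting parts and local detailed balance the constraint is $\sigma_E(\sigma_E+\sigma)\le r\sigma$, and its integrated form is the best possible bound in terms of $\Delta E$, $r$ and $t$. What guarantees $|\sigma_E|\le\sigma$ is that the dynamics cannot entangle. Separability of the asymptotic state is not enough.

The proof of (\ref{main}) used only that $\cS$ is closed, convex and contains a full-rank state. The same inequality therefore holds for the relative entropies of multipartite entanglement, coherence and magic, with $r$ defined by the corresponding robustness.

Some questions remain. The optimal systems above have growing dimension and start out entangled, so a stronger bound may hold for two qubits, or for preparation from a product state. We also do not know what replaces (\ref{cost}) at strong coupling, where the environment has memory and can return the entanglement it has taken.

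\end{document}
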